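\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{Smooth dependence on continuous histories and sharp global existence
for a state-dependent delay equation from cell population biology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Getto and Waurick constructed a semiflow on the solution manifold for a stem cell model whose delay is defined through an ODE. Later work extended well-posedness to Lipschitz histories. We prove well-posedness for all continuous histories if one combination of the rates is locally Lipschitz, and we show by an example that no H\"older condition can replace this one. If the rates and this combination are $C^1$, the solution operators are continuously differentiable in the maximum norm. The proof uses a balance law to turn the equation into a neutral equation with smooth functionals. We also replace the boundedness assumptions for global existence by an integral condition on the growth rate of almost mature cells. For growth rates of product form this condition is necessary and sufficient.
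\end{abstract}

{\footnotesize\noindent\textbf{Mathematics subject classification 2020:} 34K43; 34K05; 92C37}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
The subject of this paper is the system
\begin{align}
w'(t)&=q(v(t))w(t),\label{w}\\
v'(t)&=\alpha(v(t))\,\beta(v(t-\tau(v_t)))\,w(t-\tau(v_t))\,\cF(v_t)-\mu v(t),\label{v}
\end{align}
where $v_t(s):=v(t+s)$ for $s\le0$. Given numbers $x_1<x_2$ and a history $\psi$, a function $y=y(\cdot,\psi)$, the delay $\tau(\psi)$ and the factor $\cF(\psi)$ are determined by
\begin{equation}\label{y}
\begin{gathered}
y'(s)=-g(y(s),\psi(-s)),\qquad y(0)=x_2,\qquad y(\tau(\psi))=x_1,\\
\cF(\psi)=\exp\int_0^{\tau(\psi)}d(y(s),\psi(-s))\,ds.
\end{gathered}
\end{equation}
Here $w$ counts stem cells and $v$ mature cells. A cell that leaves the stem cell compartment becomes a progenitor and moves from maturity $x_1$ to maturity $x_2$ with speed $g$. On the way the progenitor population grows at the net rate $d$. The rates are regulated by $v$.

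The choice $\alpha=1$ gives the equation in the preprint \cite{GW14} of Getto and Waurick. The journal version \cite{GW16} and the later papers \cite{BGR,GR,AW} treat the case
\begin{equation}\label{journal}
\alpha=g(x_2,\cdot),\qquad \beta=\gamma/g(x_1,\cdot),\qquad d=d_0-\partial_1g
\end{equation}
with given rates $\gamma$ and $d_0$. We cover both.

The main theorem of \cite{GW14} uses the theory in \cite{HKWW} to obtain a semiflow on the solution manifold, that is, on the set of $C^1$ histories that satisfy the equation at time zero. Nonnegative solutions are shown to be global when $q$, $\beta$, $d$, $g$ and $1/g$ are bounded. Bal\'azs, Getto and R\"ost \cite{BGR} obtained a continuous semiflow on nonnegative Lipschitz histories. Aigner and Waurick \cite{AW}, building on \cite{FW}, removed the sign condition, weakened the smoothness of the rates and allowed $\beta$ to grow linearly. In these works uniqueness requires a Lipschitz history, and differentiable dependence is available only on the solution manifold. The obstacle is that $\psi\mapsto\psi(-\tau(\psi))$ is in general not locally Lipschitz on continuous functions.

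Our main result, Theorem \ref{main}, improves on this in three ways. Put $k:=d+\partial_1g$, so that $k=d_0$ in the case \eqref{journal}.
\begin{itemize}
\item If $k$ is locally Lipschitz, every continuous history has a unique solution. With no condition on $k$, this holds for continuous histories of bounded variation.
\item If $q,\alpha,\beta,g,k$ are $C^1$, the solution is a $C^1$ function of the history on an open subset of the space of continuous functions.
\item Global existence needs no growth condition on $q$, $\beta$, $1/g$ or $\partial_1g$. The rates $g$ and $d$ are restricted only near $x=x_2$, and $d$ may be unbounded there.
\end{itemize}
Theorem \ref{sharp} shows that each of the three statements is sharp. In particular, the hypotheses of \cite{GW14} alone do not give uniqueness for continuous histories.

We work top down. At the top is a class of neutral equations $\frac{d}{dt}[u(t)+N(u_t)]=G(u_t)$. Next we show that a class of threshold equations in $\R^n$ has this form, with $N$ the total number of progenitors. The delayed term is a gain for $u$ and an equal loss for $N$, so it cancels, and the remaining functionals are smooth. Finally a truncation and a change of the variable $v$ put (\ref{w}--\ref{v}) into this class.

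Several ingredients have precedents. Neutral equations are classical \cite{HL}, and the balance law is an integrated transport equation of the kind studied in \cite{DMPZ}. Uniqueness for the transport formulation of a related model is proved in \cite{BFGM}. Winston \cite{Wi} derived uniqueness for continuous histories from monotonicity of the delayed argument when the delay depends only on the present value; see also \cite{Re}. For speeds independent of maturity, Smith \cite{Sm} makes a threshold delay constant by a change of time, which has no direct analogue for general $g(x,v)$. Diekmann and Korvasov\'a \cite{DK} showed, for an example of a renewal equation, that solution operators can be differentiable although the equation is not. Controlling shifts by bounded variation is a standard device for transport equations, see e.g.\ \cite{Wa}. Our growth condition is of Osgood type; criteria of this type for other equations with distributed delay appear in \cite{Ic}.

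Section \ref{results} states the results, one level per subsection, followed by the counterexamples. Section \ref{proofs} gives the proofs in the same order, and Section \ref{disc} discusses consequences and limitations.

\section{Known results and main results}\label{results}

\subsection{Equations in neutral form}\label{s1}
For $h>0$ let $C:=C([-h,0],\R^n)$ with the maximum norm, and write $\|\phi\|_1:=\int_{-h}^0|\phi|$. Differentiability is meant in the sense of Fr\'echet and always refers to maximum norms. For $N,G:C\to\R^n$ we look for continuous solutions of
\begin{equation}\label{neutral}
u(t)+N(u_t)=\phi(0)+N(\phi)+\int_0^tG(u_s)\,ds\quad(t\ge0),\qquad u_0=\phi .
\end{equation}

\begin{definition}
The pair $(N,G)$ satisfies (L) if there is $L>0$ such that for all $\phi,\chi\in C$
\[
|N(\phi)-N(\chi)|\le L\|\phi-\chi\|_1,\qquad
|G(\phi)-G(\chi)|\le L\big(|\phi(0)-\chi(0)|+\|\phi-\chi\|_1\big).
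\]
\end{definition}

We need the following version of the classical theory.

\begin{prop}\label{pneutral}
Assume (L) and let $T>0$. For every $\phi\in C$, equation \eqref{neutral} has a unique solution $u^\phi\in C([-h,T],\R^n)$, and there is $L_T$ such that
\begin{equation}\label{lip}
|u^\phi(t)-u^\chi(t)|\le L_T\big(|\phi(0)-\chi(0)|+\|\phi-\chi\|_1\big),\qquad 0\le t\le T,\quad\phi,\chi\in C.
\end{equation}
If $N$ and $G$ are $C^1$, so is the map $C\to C([-h,T],\R^n)$, $\phi\mapsto u^\phi$.
\end{prop}

\subsection{A balance law for threshold delays}\label{s2}
In this subsection we assume:
\begin{itemize}
\item[(T1)] $g:\R\times\R^n\to\R$ is Lipschitz, $0<\e\le g\le K$, and $h\e>x_2-x_1$;
\item[(T2)] $\partial_1g$ exists and is continuous;
\item[(T3)] $b,p:\R^n\to\R^n$ and $k:\R\times\R^n\to\R$ are bounded and Lipschitz.
\end{itemize}
For $\phi\in C$, the first line of \eqref{y} defines $y(\cdot,\phi)$ on $[0,h]$ and $\tau(\phi)\in(0,h)$. For $a\in[0,h]$ let $X(\cdot,a,\phi)$ solve $X'(s)=g(X(s),\phi(s))$ on $[-h,0]$ with $X(-a)=x_1$. Put
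\begin{align*}
m(a,\phi)&:=p(\phi(-a))\exp\int_{-a}^0k(X(s,a,\phi),\phi(s))\,ds,\\
\rho(\phi)&:=\frac{g(x_2,\phi(0))}{g(x_1,\phi(-\tau(\phi)))}
\exp\Big(-\int_0^{\tau(\phi)}\partial_1g(y(s,\phi),\phi(-s))\,ds\Big).
\end{align*}
One may think of $m(a,\phi)$ as the density of progenitors of age $a$. Note that $X(-s,\tau(\phi),\phi)=y(s,\phi)$. We consider
\begin{equation}\label{flux}
u'(t)=f(u_t),\quad u_0=\phi,\qquad\text{where}\quad f(\phi):=b(\phi(0))+\rho(\phi)\,m(\tau(\phi),\phi),
\end{equation}
and associate with it the functionals
\begin{equation}\label{NG}
\begin{aligned}
N(\phi)&:=\int_0^{\tau(\phi)}m(a,\phi)\,da,\\
G(\phi)&:=b(\phi(0))+p(\phi(0))+\int_0^{\tau(\phi)}k(X(0,a,\phi),\phi(0))\,m(a,\phi)\,da .
\end{aligned}
\end{equation}
In $N$ and $G$ the delay occurs only as a limit of integration.

\begin{lemma}[Balance law]\label{balance}
Let $u:[-h,T]\to\R^n$ be any continuous function. Then $\sigma(t):=t-\tau(u_t)$ and $t\mapsto N(u_t)$ are $C^1$ on $[0,T]$, and
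\[
\sigma'(t)=\rho(u_t),\qquad \frac{d}{dt}N(u_t)=G(u_t)-f(u_t).
\]
\end{lemma}

\begin{theorem}\label{tflux}
Assume (T1--T3) and let $T>0$. Then \eqref{flux} is equivalent to \eqref{neutral} with the functionals \eqref{NG}. It has a unique solution $u^\phi$ on $[-h,T]$ for every $\phi\in C$, and \eqref{lip} holds. If $b,p,g,k$ are $C^1$, then $\phi\mapsto u^\phi$ is $C^1$ from $C$ to $C([-h,T],\R^n)$.
\end{theorem}

\subsection{The stem cell equation}\label{s3}
Let $I$ and $J\supset[x_1,x_2]$ be open intervals, $\mu\ge0$ and $\R_+:=[0,\infty)$. Our standing hypothesis is
\begin{itemize}
\item[(H)] $q,\beta:I\to\R$, $\alpha:I\to(0,\infty)$ and $g:J\times I\to(0,\infty)$ are locally Lipschitz. The function $d:J\times I\to\R$ is continuous and, on compact sets, uniformly Lipschitz in its second argument.
\end{itemize}
At times we add one of the following conditions, the second of which implies the first:
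\begin{itemize}
\item[(HL)] $\partial_1g$ exists and is continuous, and $k:=d+\partial_1g$ is locally Lipschitz;
\item[(HC)] $q,\alpha,\beta,g$ and $k$ are $C^1$.
\end{itemize}
Histories $\phi=(\varphi,\psi)$ are taken from the open set $U:=C([-h,0],\R\times I)$. Since $g$ need not be bounded away from zero, the delay may exceed $h$. We therefore continue histories as constants to the left of $-h$, and let $v_t$ in \eqref{v} denote the whole past. This past has compact range in $I$, so \eqref{y} defines a finite delay. The convention plays no role if
\begin{equation}\label{bd}
g\ge (x_2-x_1)/h\quad\text{on }[x_1,x_2]\times I,
\end{equation}
because then $\tau\le h$.

\begin{definition}
A \emph{solution} with history $\phi\in U$ is a continuous map $u=(w,v):[-h,t_*)\to\R\times I$, $0<t_*\le\infty$, that equals $\phi$ on $[-h,0]$, is $C^1$ on $[0,t_*)$ and satisfies (\ref{w}--\ref{v}) there. It is \emph{global} if $t_*=\infty$.
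\end{definition}

For comparison we recall \cite[Theorem 1.13]{GW14}. There $\alpha=1$, $\beta\ge0$, $0\in I$, the functions $q,\beta,g,d$ are $C^1$, and for some $\e,K>0$
\begin{equation}\label{G}
\e\le g\le K,\quad|\partial_1g|<1/h\quad\text{on }[x_2-Kh,x_2+Kh]\times I,\qquad x_2-x_1<h\e .
\end{equation}
The conclusion is a continuous local semiflow on the solution manifold. Its nonnegative solutions are global if moreover $I=(R_-,\infty)$, the rates $q,\beta,d$ are bounded, and the derivatives of the rates are bounded on bounded sets. These hypotheses imply (H) and \eqref{bd}. In \cite{AW} all Lipschitz histories are admitted. The bounds $\e\le g\le K$ are kept, and global existence requires that $q$ and $d$ be bounded and that $\beta$ grow at most linearly.

To state our growth condition, choose any $x_0\in[x_1,x_2)$ and put
\[
\Sigma:=[x_0,x_2],\qquad \delta(r):=1+\max_{0\le v\le r}\ \max_{x\in\Sigma}\ d^+(x,v),
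\]
where $d^+=\max\{d,0\}$. The following is our main result.

\begin{theorem}\label{main}
Assume (H).
\begin{itemize}
\item[(a)] Every $\phi\in U$ has a noncontinuable solution. If such a solution has its range in a compact subset of $\R\times I$, it is global.

\item[(b)] Let $\phi\in U$, and suppose that (HL) holds or that $\phi$ has bounded variation. Then the noncontinuable solution $u^\phi:[-h,t_\phi)\to\R\times I$ is unique. For $0<T<t_\phi$ there are $L,H>0$ and a neighborhood $V\subset U$ of $\phi$ such that every noncontinuable solution $\bar u$ with history $\chi\in V$ exists on $[-h,T]$ and satisfies
\begin{equation}\label{est}
|u^\phi(t)-\bar u(t)|\le L\Big(|\phi(0)-\chi(0)|+\int_{-H}^0|\phi-\chi|\Big),\qquad0\le t\le T.
\end{equation}
Under (HL) this estimate holds for any two histories in $V$. Under (HL) and \eqref{bd}, $S(t,\phi):=u^\phi_t|_{[-h,0]}$ is a continuous local semiflow on $U$.

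\item[(c)] If (HC) holds, then for every $T>0$ the map $\phi\mapsto u^\phi$ is $C^1$ from the open set $\{\phi\in U:t_\phi>T\}$ to $C([-h,T],\R^2)$. In particular, under \eqref{bd} every solution operator $S(t,\cdot)$ is $C^1$.

\item[(d)] Suppose that $\R_+\subset I$, $\beta\ge0$, $\alpha$ is bounded on $\R_+$, $g$ is bounded on $\Sigma\times\R_+$, and
\begin{equation}\label{osg}
\int_1^\infty\frac{dr}{r\,\delta(r)}=\infty .
\end{equation}
Then every noncontinuable solution with nonnegative history is nonnegative and global.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
In the case \eqref{journal}, (HC) says only that $q,\gamma,g,d_0$ are $C^1$. This is less than is assumed in \cite{GW16}. For $\alpha=1$ and $C^1$ rates, (HL) and (HC) ask in addition that $\partial_1g$ be locally Lipschitz and $C^1$, respectively.

If $I=\R$, global existence in (d) holds without sign conditions on $\beta$ or the history. For this one assumes the bounds on $\alpha$ and $g$ for all $v\in\R$ and takes the maximum in $\delta$ over $|v|\le r$.
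\end{remark}

\subsection{Sharpness of the conditions}\label{s4}
We define a lower counterpart of $\delta$ by
\[
\delta_*(r):=1+\max_{0\le v\le r}\ \min_{x\in\Sigma}\ d^+(x,v).
\]

\begin{theorem}\label{sharp}
\leavevmode
\begin{itemize}
\item[(a)] Let $0<\nu<1$, $\alpha=\beta=1$ and $q=d=\mu=0$. There is $g\in C^1(\R^2)$, with bounded and $\nu$-H\"older continuous gradient and satisfying \eqref{G}, for which some nonnegative continuous history has two different solutions.

\item[(b)] There are bounded analytic rates satisfying \eqref{bd}, and a nonnegative $\phi\in U$, such that for every $t\ge h$ the derivative of $S(t,\cdot)$ satisfies no H\"older condition at $\phi$. In particular $S(t,\cdot)$ is not twice differentiable.

\item[(c)] Assume (H), \eqref{bd}, $\R_+\subset I$, $\beta\ge0$, $\beta(v_*)>0$ for some $v_*\ge0$, and $\inf_{\R_+}\alpha>0$. On $\Sigma\times\R_+$ let $g$ be bounded and $d$ be bounded below. If
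\[
\int_1^\infty\frac{dr}{r\,\delta_*(r)}<\infty,
\]
then some solution with nonnegative history becomes unbounded in finite time. If moreover $v\mapsto\min_{x\in\Sigma}d(x,v)$ is nondecreasing on $\R_+$, the history can be chosen constant.

\item[(d)] The bound on $g$ cannot be omitted from Theorem \ref{main}(d), even if $d=0$.
\end{itemize}
\end{theorem}

\begin{corol}\label{iff}
Assume (H), \eqref{bd} and $\R_+\subset I$. Let $\alpha$, $1/\alpha$ and $g$ be bounded, and let $\beta\ge0$ not vanish identically on $\R_+$. Suppose that $d(x,v)=d_1(x)d_2(v)$ with continuous factors, $d_1(x_2)>0$ and $d_2\ge0$. Then all noncontinuable solutions with nonnegative history are global if and only if
\[
\int_1^\infty\frac{dr}{r\,(1+\max_{[0,r]}d_2)}=\infty .
\]
\end{corol}

Indeed, if $\Sigma$ is so short that $d_1>0$ on it, both $\delta(r)$ and $\delta_*(r)$ are comparable to $1+\max_{[0,r]}d_2$. For example, $d=(\log(e+v))^\nu$ gives global existence exactly when $\nu\le1$.

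\section{Proofs of Section \ref{results}}\label{proofs}
The letter $c$ denotes positive constants that may change from line to line. We use two standard facts.

The first is the \emph{uniform contraction principle}. If $P,E$ are Banach spaces, $\Gamma:P\times E\to E$ is $C^1$, and the maps $\Gamma(\phi,\cdot)$ have a common Lipschitz constant less than one, then the fixed point is a $C^1$ function of $\phi$. This follows from the implicit function theorem.

The second is that \emph{superposition} preserves the class $C^1$. If $Q$ is a compact metric space and $\Psi:E\to E'$ is a $C^1$ map of Banach spaces, then $z\mapsto\Psi\circ z$ is $C^1$ from $C(Q,E)$ to $C(Q,E')$. Indeed, $z(Q)$ is compact, so $D\Psi(z(s)+\xi)\to D\Psi(z(s))$ as $\xi\to0$ uniformly in $s\in Q$, and the mean value inequality applies.

\subsection{Equations in neutral form -- proofs of \ref{s1}}
\begin{proof}[Proof of Proposition \ref{pneutral}]
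Let $E$ be the space of $z\in C([-h,T],\R^n)$ that vanish on $[-h,0]$, and let $\hat\phi$ be $\phi$ continued by the value $\phi(0)$. With $u=\hat\phi+z$, define $\Gamma:C\times E\to E$ by
\[
\Gamma(\phi,z)(t):=N(\phi)-N(u_t)+\int_0^tG(u_s)\,ds,\qquad 0\le t\le T.
\]
Then \eqref{neutral} reads $z=\Gamma(\phi,z)$. By (L),
\[
|\Gamma(\phi,z)(t)-\Gamma(\phi,\bar z)(t)|\le L(2+T)\int_0^t|z-\bar z| .
\]
So $\Gamma(\phi,\cdot)$ has Lipschitz constant at most $1/2$ in the equivalent norm $\max_te^{-2L(2+T)t}|z(t)|$. This gives existence and uniqueness. Again by (L),
\[
|u^\phi(t)-u^\chi(t)|\le|\phi(0)-\chi(0)|+L(3+T)\int_{-h}^t|u^\phi-u^\chi|,
\]
and Gronwall's inequality gives \eqref{lip}.

The map $u\mapsto(t\mapsto u_t)$ is linear and bounded into $C([0,T],C)$. If $N$ and $G$ are $C^1$, then $\Gamma$ is therefore $C^1$ by superposition, and the uniform contraction principle completes the proof.
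\end{proof}

\subsection{A balance law for threshold delays -- proofs of \ref{s2}}
We begin with estimates that need only (T1). For $x\in[x_1,x_2]$ define $\tau_x(\phi)$ by $y(\tau_x(\phi),\phi)=x$, so that $\tau=\tau_{x_1}$.

\begin{lemma}\label{char}
Assume (T1).
\begin{itemize}
\item[(a)] The quantities $X(s,a,\phi)$, $y(s,\phi)$ and $\tau_x(\phi)$ are Lipschitz in $\phi$ with respect to $\|\cdot\|_1$, uniformly in $s,a,x$.
\item[(b)] There is $c_0>0$ such that for every continuous $u:[-h,T]\to\R^n$ the function $\sigma(t)=t-\tau(u_t)$ satisfies $\sigma(t)-\sigma(t')\ge c_0(t-t')$ for $0\le t'<t\le T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L_g>0$ be a Lipschitz constant of $g$. For $X$ and $y$, Gronwall's inequality gives (a) with the constant $L_ge^{L_gh}$. Since $y'\le-\e$,
\[
\e|\tau_x(\phi)-\tau_x(\chi)|\le|y(\tau_x(\chi),\phi)-x|=|y(\tau_x(\chi),\phi)-y(\tau_x(\chi),\chi)|,
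\]
which gives (a) for $\tau_x$.

For (b), let $Y$ and $\bar Y$ solve $Y'(s)=g(Y(s),u(s))$ with $Y(t)=x_2=\bar Y(t')$. Then $\bar Y(t)-Y(t)\ge\e(t-t')$. The difference of two solutions keeps its sign and shrinks at most by the factor $e^{-L_gh}$ over a time span $h$. Hence
\[
\bar Y(\sigma(t))-\bar Y(\sigma(t'))=\bar Y(\sigma(t))-Y(\sigma(t))\ge\e e^{-L_gh}(t-t').
\]
As $0<\bar Y'\le K$, we can take $c_0=\e e^{-L_gh}/K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{balance}]
Extend $u$ continuously to $\R$, and let $Y(t,r)$ solve $\partial_tY=g(Y,u(t))$ with $Y(r,r)=x_1$. The right hand side of this ODE and its derivative with respect to $Y$ are continuous. So $Y$ is $C^1$ in $(t,r)$ by \cite[Theorem V.3.1]{Ha}, with
\[
\partial_rY(t,r)=-g(x_1,u(r))\exp\int_r^t\partial_1g(Y(s,r),u(s))\,ds<0 .
\]
We apply the implicit function theorem to $Y(t,\sigma(t))=x_2$. It shows that $\sigma$ is $C^1$ and $\sigma'=-\partial_tY/\partial_rY=\rho(u_t)$.

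The substitution $r=t-a$ gives
\[
N(u_t)=\int_{\sigma(t)}^tM(t,r)\,dr,\qquad M(t,r):=p(u(r))\exp\int_r^tk(Y(s,r),u(s))\,ds .
\]
Both $M$ and $\partial_tM=k(Y(t,r),u(t))M$ are continuous. By Leibniz' rule,
\[
\frac d{dt}N(u_t)=p(u(t))-\rho(u_t)\,m(\tau(u_t),u_t)+\int_{\sigma(t)}^tk(Y(t,r),u(t))M(t,r)\,dr .
\]
The right hand side is continuous and equals $G(u_t)-f(u_t)$.
\end{proof}

\begin{lemma}\label{reg}
The functionals \eqref{NG} satisfy (L). If $b,p,g,k$ are $C^1$, so are $N$ and $G$.
\end{lemma}

\begin{proof}
The function $m$ is bounded, and Lemma \ref{char}(a) gives
\[
|m(a,\phi)-m(a,\chi)|\le c\big(|\phi(-a)-\chi(-a)|+\|\phi-\chi\|_1\big).
\]
The factor $k(X(0,a,\phi),\phi(0))$ is bounded, and changes by at most $c(|\phi(0)-\chi(0)|+\|\phi-\chi\|_1)$ when $\phi$ is replaced by $\chi$. Integrating over $a$ and using $|\tau(\phi)-\tau(\chi)|\le c\|\phi-\chi\|_1$, we obtain (L).

Now let $b,p,g,k$ be $C^1$. The function $X(\cdot,\cdot,\phi)\in C([-h,0]\times[0,h])$ is the fixed point of
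\[
X\longmapsto\Big[(s,a)\mapsto x_1+\int_{-a}^sg(X(r,a),\phi(r))\,dr\Big].
\]
This map is $C^1$ in $(\phi,X)$ by superposition. It contracts with constant $1/2$ in the norm $\max e^{-2L_g|s+a|}|X(s,a)|$. So $\phi\mapsto X(\cdot,\cdot,\phi)$ is $C^1$. The same argument, with the weight $e^{-2L_gs}$, shows that $\phi\mapsto y(\cdot,\phi)\in C[0,h]$ is $C^1$. By superposition, the two integrands in \eqref{NG} are then $C^1$ maps from $C$ to $C([0,h],\R^n)$. Likewise $j(\phi):=g(y(\cdot,\phi),\phi(-\,\cdot))$ defines a $C^1$ map from $C$ to $C[0,h]$.

Consider $\Lambda(t,z):=\int_0^tz$ for $t\in(0,h)$ and continuous $z$ on $[0,h]$. Its partial derivatives are $z(t)$ and the operator $\xi\mapsto\int_0^t\xi$. The first is continuous in $(t,z)$, and the second is Lipschitz in $t$ in the operator norm. So $\Lambda$ is $C^1$.

The delay is the solution of $\Lambda(\tau,j(\phi))=x_2-x_1$, and the derivative of the left hand side with respect to $\tau$ is at least $\e$. Hence $\tau$ is $C^1$ on $C$. (This is the implicit function argument of \cite{GW14}, carried out on $C$.) Each integral in \eqref{NG} is the composition of $\Lambda$ with $\tau$ and the integrand, and so is $C^1$. The remaining terms of $G$ are $C^1$ functions of $\phi(0)$.
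\end{proof}

\begin{proof}[Proof of Theorem \ref{tflux}]
By Lemma \ref{balance}, every continuous $u$ with $u_0=\phi$ satisfies
\[
N(u_t)-N(\phi)=\int_0^tG(u_s)\,ds-\int_0^tf(u_s)\,ds,
\]
with continuous integrands. So \eqref{neutral} is equivalent to $u(t)=\phi(0)+\int_0^tf(u_s)\,ds$, and thus to \eqref{flux}. The rest follows from Lemma \ref{reg} and Proposition \ref{pneutral}.
\end{proof}

\subsection{The stem cell equation -- proofs of \ref{s3}}

\subsubsection{Noncontinuable solutions}
Let $R=R_1\times R_2\subset\R\times I$ be a compact rectangle. Choose smooth maps $\kappa_0:\R\to J$, $\kappa_1:\R\to\R$, $\kappa_2:\R\to I$ with compactly supported derivatives, equal to the identity near $[x_1,x_2]$, $R_1$, $R_2$ respectively. Put $\tilde q(v):=q(\kappa_2(v))$ and $\tilde g(x,v):=g(\kappa_0(x),\kappa_2(v))$, and define $\tilde\alpha,\tilde\beta,\tilde d$ and, under (HL), $\tilde k$ in the same way. The \emph{truncated system} is
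\begin{equation}\label{trunc}
\begin{aligned}
w'(t)&=\tilde q(v(t))\,\kappa_1(w(t)),\\
v'(t)&=\tilde\alpha(v(t))\,\tilde\beta(v(\sigma(t)))\,\kappa_1(w(\sigma(t)))\,\cF(v_t)-\mu\kappa_2(v(t)),
\end{aligned}
\end{equation}
where $\sigma(t)=t-\tau(v_t)$, and $\tau$ and $\cF$ are formed with $\tilde g$ and $\tilde d$.

The truncated rates are bounded, their Lipschitz conditions hold globally, and $\tilde\alpha$ and $\tilde g$ are bounded away from zero. Fix $H\ge h$ with $H\inf\tilde g>x_2-x_1$, and consider \eqref{trunc} with histories on $[-H,0]$. Then (T1) holds with $H$ in place of $h$. A function with values in $R$ solves (\ref{w}--\ref{v}) if and only if it solves \eqref{trunc}. In particular, by Lemma \ref{char}, $\sigma$ is continuous and strictly increasing along every continuous function $v$ with values in $I$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemma \ref{char}(a), the right hand side of \eqref{trunc} is a bounded continuous functional on $C([-H,0],\R^2)$. A retarded equation with continuous right hand side has a local solution for each history \cite[Theorem 2.2.1]{HL}. Taking $R$ with the range of $\phi$ in its interior, we obtain a local solution of (\ref{w}--\ref{v}). Zorn's lemma gives a noncontinuable one.

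Suppose that a noncontinuable solution has $t_*<\infty$ and range in a compact subset of $\R\times I$. Choose $R$ with this set in its interior. Then $u'$ is bounded on $[0,t_*)$, so $u$ extends continuously to $t_*$. Local existence for \eqref{trunc} continues $u$ beyond $t_*$ inside $R$, a contradiction.
\end{proof}

\subsubsection{Uniqueness and smooth dependence}
\begin{lemma}\label{change}
Under (HL), the conclusions of Theorem \ref{tflux} on existence, uniqueness and Lipschitz dependence hold for \eqref{trunc}. Under (HC), so does the conclusion on $C^1$ dependence.
\end{lemma}

\begin{proof}
Let $A(v):=\int_0^v\tilde g(x_2,s)/\tilde\alpha(s)\,ds$. This is a bi-Lipschitz $C^1$ diffeomorphism of $\R$, and $A'$ is Lipschitz. Multiply the second equation of \eqref{trunc} by $A'(v(t))$, and use that $\tilde d=\tilde k-\partial_1\tilde g$ on $[x_1,x_2]\times\R$. In the variables $(w,z)=(w,A(v))$ the result is \eqref{flux}, with the rates $\tilde g$, $\tilde k$ and
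\[
b=\begin{pmatrix}\tilde q(v)\kappa_1(w)\\-\mu A'(v)\kappa_2(v)\end{pmatrix},\qquad
p=\begin{pmatrix}0\\ \tilde g(x_1,v)\tilde\beta(v)\kappa_1(w)\end{pmatrix},
\]
all evaluated at $v=A^{-1}(z)$. These functions satisfy (T1--T3), and they are $C^1$ under (HC). So Theorem \ref{tflux} applies. Superposition with $A$ and $A^{-1}$ preserves its conclusions.
\end{proof}

Without (HL) we use the variation of the history instead.

\begin{lemma}\label{bv}
Assume (H). Let $u$ solve \eqref{trunc} on $[-H,T]$ with a history $\phi$ of bounded variation. Then there is $L$ such that every solution $\bar u$ of \eqref{trunc} on $[-H,T']$, $T'\le T$, with continuous history $\chi$ satisfies
\[
|u(t)-\bar u(t)|\le L\Big(|\phi(0)-\chi(0)|+\int_{-H}^0|\phi-\chi|\Big),\qquad 0\le t\le T'.
\]
\end{lemma}

\begin{proof}
The function $u$ has finite variation $\Var u$ on $[-H,T]$. Put $\Delta(t):=\int_{-H}^t|u-\bar u|$. Let $r,\bar r$ be continuous maps of a compact interval $Q$ into $[-H,t]$. Suppose that $|r-\bar r|\le\eta$ and that all difference quotients of $\bar r$ are at least $c_1>0$. We claim that
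\begin{equation}\label{shift}
\int_Q|u\circ r-\bar u\circ\bar r|\le c_1^{-1}\big(2\eta\Var u+\Delta(t)\big).
\end{equation}
Let $W(s)$ be the variation of $u$ on $[-H,s]$, continued by constants outside $[-H,T]$. The integrand in \eqref{shift} is at most $\omega\circ\bar r$, where
\[
\omega(s):=W(s+\eta)-W(s-\eta)+|u(s)-\bar u(s)| .
\]
The inverse of $\bar r$ has Lipschitz constant $1/c_1$, so $\int_Q\omega\circ\bar r\le c_1^{-1}\int_{-H}^t\omega$. Since $\int_\R[W(s+\eta)-W(s-\eta)]\,ds=2\eta\Var u$, the claim follows.

First take $Q=[x_1,x_2]$, $r(x)=t-\tau_x(v_t)$ and $\bar r(x)=t-\tau_x(\bar v_t)$. Here $\bar r'\ge1/\sup\tilde g$, and $\eta=c\Delta(t)$ is admissible by Lemma \ref{char}(a). Since
\[
\log\cF(v_t)=\int_{x_1}^{x_2}(\tilde d/\tilde g)\big(x,v(r(x))\big)\,dx,
\]
we obtain $|\cF(v_t)-\cF(\bar v_t)|\le c\Delta(t)$.

Next take $Q=[0,t]$ and the delayed arguments $r=\sigma$, $\bar r=\bar\sigma$ of the two solutions. Lemma \ref{char} and \eqref{shift} give $\int_0^t|u\circ\sigma-\bar u\circ\bar\sigma|\le c\Delta(t)$.

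All factors in \eqref{trunc} are bounded. Subtracting the integrated equations, we therefore get
$|u(t)-\bar u(t)|\le|\phi(0)-\chi(0)|+c\Delta(t)$, with $c$ independent of $\bar u$ and $T'$. Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
Let $u$ be a noncontinuable solution with history $\phi$ on $[-h,t_*)$, and let $T<t_*$. Choose $R$ with $u([-h,T])$ in its interior, at distance $\eta>0$ from $\partial R$. By Lemma \ref{change} or Lemma \ref{bv}, the estimate \eqref{est} holds for $u$ and any solution $\bar u$, as long as $\bar u$ has stayed in $R$.

Choose $V$ so small that every $\chi\in V$ has its range in the interior of $R$ and makes the right hand side of \eqref{est} less than $\eta$. Then a noncontinuable solution with history $\chi$ cannot reach $\partial R$ up to time $T$. By (a) it exists beyond $T$, and \eqref{est} follows. Taking $\chi=\phi$ and letting $T\uparrow t_*$ gives uniqueness.

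On $V$ and up to time $T$, the solutions are thus solutions of \eqref{trunc}. The continuation of histories to $[-H,0]$ is linear and bounded. So Lemma \ref{change} gives the estimate for any two histories in $V$, and also (c).

Under \eqref{bd} the system is an autonomous equation on $U$, and uniqueness gives the semigroup property. The domain of $S$ is open by what we have just shown. Continuity of $S$ follows from \eqref{est} and the uniform continuity of $u^\phi$ on compact intervals.
\end{proof}

\subsubsection{Global existence}
\begin{proof}[Proof of Theorem \ref{main}(d)]
We have $w(t)=\varphi(0)\exp\int_0^tq(v(s))\,ds\ge0$. Hence $v'+\mu v\ge0$, and so $v\ge0$. Below we keep absolute values, so that the argument also proves the variant in Remark \ref{rem}.

Suppose that $t_*<\infty$. Let $K$ be the assumed bound for $g$, and choose $t_0\in[0,t_*)$ with $K(t_*-t_0)<x_2-x_0$. For $t\in[t_0,t_*)$ and $0\le s\le t-t_0$ we then have $y(s,v_t)\in(x_0,x_2]$. In particular $\sigma(0)\le\sigma(t)<t_0$.

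The solution has compact range on $[\sigma(0),t_0]$. This bounds $\beta(v(\sigma(t)))w(\sigma(t))$, and also the part of the exponent of $\cF(v_t)$ that comes from times before $t_0$. So for some $M>0$
\[
|v'(t)+\mu v(t)|\le M\exp\int_{t_0}^t\delta(|v(s)|)\,ds,\qquad t_0\le t<t_* .
\]
Let $Z$ be the primitive of the right hand side with $Z(t_0)=1+|v(t_0)|$. Then $Z\ge1$, and $|v|\le Z$ by variation of constants. As $\delta$ is continuous and nondecreasing,
\[
Z''=\delta(|v|)Z'\le\delta(Z)Z',\qquad\text{hence}\qquad Z'\le M+\int_0^Z\delta\le(M+1)Z\delta(Z).
\]
It follows that
\[
\int_{Z(t_0)}^{Z(t)}\frac{dr}{r\delta(r)}\le(M+1)(t_*-t_0).
\]
By \eqref{osg}, $Z$ is bounded. So $v$ stays in a compact subset of $I$, and then $w$ is bounded too. This contradicts (a).
\end{proof}

\subsection{Sharpness of the conditions -- proofs of \ref{s4}}

\subsubsection{Nonuniqueness}
We let $g$ oscillate on a sequence of shrinking scales. On each scale two solutions differ by half a wavelength, and the history amplifies this difference to half a wavelength of the next larger scale.

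\begin{proof}[Proof of Theorem \ref{sharp}(a)]
\emph{Step 1: the rate.} Let $x_1=-1$, $x_2=0$ and $h=5/2$. Fix an integer $m$ with $m(1-\nu)\ge4$. Put $\ell_n:=10^{-n}$ and $\lambda_n:=\ell_n^m$. Throughout, $n\ge n_0$ with $n_0$ sufficiently large. Choose a smooth $\zeta_1\ge0$ with support in $[2,3]$ and integral $1$, and a smooth $\zeta_2$ with support in $[4,9]$ that equals $1$ on $[5,8]$. Define
\[
f_n(z):=\lambda_n^2\ell_n^{-3}\zeta_2(z/\ell_n)\sin(z/\lambda_n),\qquad
g(x,v):=1-\sum_{n\ge n_0}\zeta_1(v/\ell_n)f_n(v-x).
\]
The $n$th term and its first derivatives are $O(\lambda_n\ell_n^{-3})$, and its second derivatives are $O(\ell_n^{-3})$. Its $C^{1,\nu}$ norm is therefore $O(\lambda_n^{1-\nu}\ell_n^{-3})=O(\ell_n)$. So the series converges in $C^{1,\nu}$, and for large $n_0$ condition \eqref{G} holds with $\e=1/2$ and $K=2$.

Let $\Phi_n$ be the time-$\ell_n$ map of $z'=f_n(z)$. It is an increasing diffeomorphism, equal to the identity outside $[4\ell_n,9\ell_n]$. Put $a_n:=\lambda_n\ell_n^{-2}$ and $\eta_n:=\tanh a_n$. Between consecutive zeros of $\sin(z/\lambda_n)$ in $[5\ell_n,8\ell_n]$, the map $\Phi_n$ multiplies $\tan(z/(2\lambda_n))$ by $e^{a_n}$. Differentiating this relation gives
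\begin{equation}\label{Phi}
\Phi_n'(z)=\frac1{\cosh a_n\,\big(1-\eta_n\cos(z/\lambda_n)\big)},\qquad 5\ell_n+\pi\lambda_n\le z\le8\ell_n-\pi\lambda_n .
\end{equation}
For $i=0,1$ define $\theta_i(0):=0$ and
\[
\theta_i(\xi):=\Phi_n(\xi+i\pi\lambda_n)-i\pi\lambda_n,\qquad \xi\in[\ell_n,10\ell_n].
\]
Then $\theta_i$ is an increasing homeomorphism of $[0,T]$, where $T:=10\ell_{n_0}<1$. It is the identity outside the intervals $[\frac72\ell_n,9\ell_n]$.

\emph{Step 2: the history.} Choose an interval $E_n\subset[6\ell_n,7\ell_n]$ whose endpoints are zeros of $\cos(\xi/\lambda_n)$ and whose length is a multiple of $2\pi\lambda_n$ and at least $\ell_n/2$. With constants $B_n>0$ put
\[
P(\xi):=-B_n\cos(\xi/\lambda_n)\big(1-\eta_n\cos(\xi/\lambda_n)\big)\quad\text{on }E_n,
\]
and $P:=0$ outside the union of the $E_n$. By \eqref{Phi},
\[
\int_{E_n}P\theta_0'=0,\qquad
\int_{E_n}P\theta_1'=\frac{2B_n\eta_n}{\cosh a_n}\int_{E_n}\frac{\cos^2(\xi/\lambda_n)}{1+\eta_n\cos(\xi/\lambda_n)}\,d\xi\ge c\,B_n\frac{\lambda_n}{\ell_n}.
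\]
We fix $B_n$ by requiring that $\int_{E_n}P\theta_1'=\pi(\lambda_{n-1}-\lambda_n)=\pi(10^m-1)\lambda_n$. Then $B_n=O(\ell_n)$. So $P$ is continuous, and $|P|<1$ for large $n_0$. The history is
\[
\varphi(s):=1+P(s+1),\qquad\psi:=0 .
\]

\emph{Step 3: two solutions.} Continue the history to $[0,T]$ by
\[
w(t):=1,\qquad v^i(t):=t+\int_0^tP(\theta_i^{-1}(s))\,ds,\qquad i=0,1 .
\]
The functions $v^i$ are $C^1$ and strictly increasing on $[0,T]$. Summing $\int_{E_j}P\theta_i'$ over $j>n$ gives
\begin{equation}\label{offset}
v^i(t)=t+i\pi\lambda_n,\qquad \ell_n\le t\le3\ell_n .
\end{equation}
So $v^0$ and $v^1$ differ arbitrarily close to $t=0$. Moreover $s\mapsto\zeta_1(v^i(s)/\ell_n)$ is supported in $[\ell_n,3\ell_n]$ and has integral $\ell_n$.

It remains to compute the delay along $v^i$. Let $\xi\in[\ell_n,10\ell_n]$, and let $Y$ solve $Y'=g(Y,v^i(s))$ with $Y(\xi-1)=x_1$. As $g(\cdot,0)=1$, we have $Y(0)=-\xi$. By \eqref{offset}, $\omega(s):=s-Y(s)$ satisfies
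\[
\omega'=\sum_{j\ge n_0}\zeta_1(v^i(s)/\ell_j)\,f_j(\omega+i\pi\lambda_j),\qquad\omega(0)=\xi .
\]
The $j$th term vanishes unless $\omega\in[\frac72\ell_j,9\ell_j]$. So $\omega$ stays in $[\ell_n,10\ell_n]$, and only the $n$th term acts. Hence $\omega(s)=\theta_i(\xi)$ for $s\ge3\ell_n$. If $\xi\ge3\ell_n$, this applies to $s=\theta_i(\xi)$. If $\xi\le3\ell_n$, then $\omega\equiv\xi=\theta_i(\xi)$. In both cases $Y(\theta_i(\xi))=0=x_2$.

The delayed argument along $v^i$ is therefore $\sigma(t)=\theta_i^{-1}(t)-1<0$, and
\[
(v^i)'(t)=1+P(\theta_i^{-1}(t))=w(\sigma(t)).
\]
So both $(w,v^0)$ and $(w,v^1)$ solve (\ref{w}--\ref{v}).
\end{proof}

\subsubsection{Failure of higher smoothness}
\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $\alpha=\beta=1$, $q=d=\mu=0$, $g=g(v)=2+\tanh v$ and $x_2-x_1=h=1$. Take a history $(\varphi,\psi)$ with $\varphi\ge0$, $\varphi(0)=0$ and $\psi\equiv z>0$. The solution is global, and $w(t)=0$ for $t\ge0$. Let $A'=g$. Since $\sigma'(t)=g(v(t))/g(v(\sigma(t)))$, we have
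\[
\frac d{dt}A(v(t))=\sigma'(t)\,g(v(\sigma(t)))\,w(\sigma(t)).
\]
Here $\sigma(0)=-1/g(z)$, and $\sigma(t)\ge0$ for $t\ge1$. Hence
\[
A(v(t))=A(z)+g(z)\int_{-1/g(z)}^0\varphi(s)\,ds,\qquad t\ge1 .
\]
Both $A$ and $z\mapsto-1/g(z)$ are analytic with nonvanishing derivative. So a H\"older condition for $\partial_zv(t)$ at $z=1$ implies one for $\varphi$ at $s_0:=-1/g(1)$. It suffices to choose a continuous $\varphi$ with $\varphi(s)=1/\big|\log|s-s_0|\big|$ for $s\neq s_0$ near $s_0$.
\end{proof}

\subsubsection{Blow-up}
\begin{proof}[Proof of Theorem \ref{sharp}(c)]
We prescribe $v$ and then determine $\varphi$. Put $\delta_n:=\delta_*(2^n)-1$. As $\delta_*$ is nondecreasing, the hypothesis gives $\delta_n\to\infty$ and $\sum_{n\ge n_0}1/\delta_n<\infty$ for large $n_0$. Let $z_n$ be the smallest point of $[0,2^n]$ at which $\min_{x\in\Sigma}d^+(x,\cdot)$ attains its maximum $\delta_n$. The sequence $z_n$ is nondecreasing and tends to infinity.

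Let $K$ bound $g$ on $\Sigma\times\R_+$. Take $n_0$ so large that $\delta_{n_0}>0$, $z_{n_0}\ge v_*$ and
\[
t_*:=\sum_{n\ge n_0}\big(2^{-n}+2/\delta_n\big)<(x_2-x_0)/K .
\]
Let $v=v_*$ for $t\le0$. On $[0,t_*)$ define a $C^1$ function $v$ in consecutive stages $n=n_0,n_0+1,\dots$ In stage $n$, it first rises from its previous value to $z_n$ in time $2^{-n}$, with $0\le v'\le2\cdot4^n$. It then rests at $z_n$ for the time $2/\delta_n$. Thus $v(t)\to\infty$ as $t\uparrow t_*$.

By the choice of $t_*$, we have $y(s,v_t)\in(x_0,x_2]$ for $0\le s\le t<t_*$. So $\sigma$ maps $[0,t_*)$ homeomorphically onto an interval $[\sigma(0),\sigma_*)\subset[-h,0)$. Each completed rest contributes at least $2$ to the exponent of $\cF(v_t)$, and the remainder of the exponent is bounded below. During stage $n$ we therefore have
\[
\cF(v_t)\ge c\,e^{2n},\qquad0\le v'+\mu v\le(2+\mu)4^n .
\]
Define
\[
\varphi(\sigma(t)):=\frac{v'(t)+\mu v(t)}{\alpha(v(t))\,\beta(v_*)\,\cF(v_t)},\qquad0\le t<t_* .
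\]
Since $e^2>4$, this tends to $0$ as $t\uparrow t_*$. Continue $\varphi$ by $0$ on $[\sigma_*,0]$ and by $\varphi(\sigma(0))$ on $[-h,\sigma(0)]$. Then $\varphi$ is continuous and nonnegative. With $w(t)=0$ for $t\ge0$, the pair $(w,v)$ is a solution with history $(\varphi,v_*)$.

Now suppose that $\min_{x\in\Sigma}d(x,\cdot)$ is nondecreasing. Then $d(x,v)\ge\delta_*(v)-c$ on $\Sigma\times\R_+$. Fix $t_1>0$ with $Kt_1<x_2-x_0$. Suppose that a solution with the constant history $(W,v_*)$, $W>0$, exists on $[0,t_1]$. It is nonnegative, and $\sigma<0$ on $[0,t_1]$. Variation of constants gives
\[
v(t)\ge Z(t):=c_1W\int_0^t\exp\Big(\int_0^s\delta_*(v(r))\,dr\Big)ds,
\]
with $c_1>0$ independent of $W$. Hence $Z''\ge\delta_*(Z)Z'$, and so $Z'\ge c_1W+\frac Z2\delta_*(\frac Z2)$. It follows that
\[
t_1\le\int_0^\infty\frac{dz}{c_1W+\frac z2\delta_*(\frac z2)} .
\]
By dominated convergence the integral tends to $0$ as $W\to\infty$. For large $W$ the solution thus ends no later than $t_1$, and it is unbounded by Theorem \ref{main}(a).
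\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(d)]
Let $\alpha=1$, $\beta(v)=4v^2$, $q=d=\mu=0$, $h=1$ and $x_2-x_1=\log2$. Let $g$ be smooth and positive with $g(x,v)=v$ for $v\ge1/2$. Put $w=1$ and $v(t)=1/(1-t)$ on $[-1,1)$. Then $\sigma(t)=2t-1$ and $\beta(v(\sigma(t)))=v(t)^2=v'(t)$. So $(w,v)$ is a solution that blows up at $t=1$.
\end{proof}

\section{Discussion}\label{disc}
Under (HC) and \eqref{bd}, the stem cell equation generates a semiflow of $C^1$ maps on a convex open subset of a Banach space of continuous functions, as an equation with constant delay does. Local theory for $C^1$ maps can then be applied directly. For instance, if the derivative of some $S(T,\cdot)$ at an equilibrium has spectral radius less than one, the equilibrium is exponentially stable under all small continuous perturbations of the history. The variational equation is obtained by differentiating \eqref{neutral}, and it involves no derivative of the history.

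Theorem \ref{sharp}(a) separates the two versions of the model. In the version \eqref{journal} the delayed term carries exactly the factor $\sigma'(t)$ that conservation of cells requires, and $C^1$ rates suffice. For $\alpha=1$ this factor must be supplied, at the price of a condition on $\partial_1g$. The example also shows that, for delays depending on the whole history, a strictly increasing delayed argument does not by itself give uniqueness. This complements the uniqueness results of \cite{Wi,Re}.

Some questions remain open. If $\delta$ and $\delta_*$ are not comparable on any interval $\Sigma$, as for $d(x,v)=(x_2-x)v$, our two criteria need not decide global existence. We have not treated maturation rates that vanish. Nor have we addressed the existence of periodic solutions, a question raised in \cite{GW14,BGR}.

\end{document}
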